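\documentclass[a4paper,11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\AM}{\operatorname{AM}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tors}{\mathrm{tors}}

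\title{Counterexamples to the derived invariance of\\
the Artin--Mumford invariant via abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct two derived equivalent, rationally connected, smooth projective
$4$-folds, one with trivial and one with non-trivial Brauer group.
Thus the derived category of a rationally connected variety does not
determine its Artin--Mumford invariant, and the dimension is the smallest
possible. The same construction gives a pair of simply connected Calabi--Yau
$4$-folds with this property. We also show that the Brauer groups of simply
connected, derived equivalent varieties can differ by an arbitrary finite
abelian group.
\end{abstract}

%=======================================================================
\section{Introduction}\label{section:introduction}
%=======================================================================

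Two smooth projective varieties $X$ and $Y$ over $\C$ are \emph{derived
equivalent} if their bounded derived categories of coherent sheaves $D^b(X)$
and $D^b(Y)$ are equivalent as $\C$-linear triangulated categories. The
\emph{Artin--Mumford invariant} of $X$ is the finite group
$$
\AM(X):=H^3(X,\Z)_{\tors}.
$$
It is a birational invariant, introduced in \cite{AM72} to show that certain
unirational $3$-folds are not rational. It is the Brauer group modulo its
maximal divisible subgroup. More precisely,
\begin{equation}\label{eq:Br}
\Br(X)\cong(\Q/\Z)^{b_2(X)-\rho(X)}\oplus\AM(X),
\end{equation}
and $\Br(X)=\AM(X)$ if $H^2(X,\mc O_X)=0$, for example if $X$ is rationally
connected.

Derived categories have been proposed as a source of obstructions to
rationality (see \cite{Ku16}, and \cite{IK15} for the $3$-folds of Artin and
Mumford). So one would like to know whether $D^b(X)$ determines the classical
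obstruction $\AM(X)$. For arbitrary varieties it does not. Addington
\cite{Ad17} shows that the derived equivalent Calabi--Yau $3$-folds of
\cite{Sc12} and \cite{HT16} have different Brauer groups. In these examples
the difference is forced by the fundamental groups, since topological
K-theory shows that the order of $H_1(X,\Z)\oplus\Br(X)$ is preserved.
The same argument shows that $\AM(X)$ \emph{is} a derived invariant among
simply connected varieties of dimension at most $3$
(Remark \ref{rem:dim3}).

Rationally connected varieties are simply connected, so these examples say
nothing about the varieties for which the invariant was introduced. To our
knowledge, the question has remained open for rationally connected
varieties, and even for simply connected ones. We answer it negatively in
both cases.

\paragraph{Rationally connected and Calabi--Yau $4$-folds.}
Our first examples are the compactified Jacobians of degrees $0$ and $1$ of a
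two-parameter family of curves of genus $2$.

\begin{thm}\label{thm:main1}
In each of the following two classes, there are derived equivalent smooth
projective $4$-folds $X$ and $Y$ such that $\Br(X)=0$, while $\Br(Y)=\AM(Y)$
contains an element of order $2$:
\begin{enumerate}
\item
rationally connected $4$-folds;
\item
simply connected $4$-folds with trivial canonical bundle and
$h^1(\mc O)=h^2(\mc O)=h^3(\mc O)=0$.
\end{enumerate}
\end{thm}

Taking products with projective spaces, we see that the Artin--Mumford
invariant is a derived invariant of rationally connected varieties of
dimension $m$ if and only if $m\le 3$.

The equivalence comes from Arinkin's autoduality theorem \cite{Ar13}. The idea
that it yields an untwisted equivalence between the compactified Jacobians of
degrees $0$ and $g-1$ is due to Addington, Donovan and Meachan \cite{ADM16},
who treat curves on K$3$ surfaces. It is applied to rational points in
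\cite{AAFH21}. In the K$3$ setting the $4$-folds are hyperk\"ahler, and their
Brauer groups are divisible. Our Brauer class is the obstruction to a
universal sheaf, which was studied by Mestrano and Ramanan \cite{MR85}.
What we add is a choice of families whose compactified Jacobians have no
holomorphic $2$-forms, together with the computation of their integral
topology.

\paragraph{Torsion of arbitrary order.}
The construction above is special to the prime $2$. Our second result shows
that the Artin--Mumford invariant can change at every prime, and by any
amount.

\begin{thm}\label{thm:main2}
Let $n>1$ be a power of a prime $p$, and let $a,b\ge0$ be integers with
$a+b\ge2$. Then there are simply connected, derived equivalent, smooth
projective varieties $X$ and $Y$ of dimension $a+b+4$ with the following
properties:
\beg{enumerate}
\item
The $p$-primary parts of $\AM(X)$ and $\AM(Y)$ are $(\Z/n\Z)^a$ and
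$(\Z/n\Z)^b$ respectively.
\item
The prime-to-$p$ parts of $\AM(X)$ and $\AM(Y)$ are isomorphic, and
$b_2(X)-\rho(X)=b_2(Y)-\rho(Y)$.
\end{enumerate}

Consequently, for every finite abelian group $A$, there are simply connected,
derived equivalent, smooth projective varieties $X$ and $Y$ with
$$
\AM(Y)\cong\AM(X)\oplus A,\qquad \Br(Y)\cong\Br(X)\oplus A.
$$
\end{thm}

Here $X$ and $Y$ are dual abelian fibrations, as in \cite{Sc12} and
\cite{AB23}. Their monodromy group is generated by complex reflections, which
kills both fundamental groups. The torsion comes instead from the second
exterior power of the monodromy representation. We do not claim that these
varieties are rationally connected.

\paragraph{Plan of this article.}
In \S\ref{section:genus2} we recall a Lefschetz theorem, introduce our
families of curves and construct the equivalence. Then we compute the
low-degree cohomology of a relative Hilbert scheme and deduce Theorem
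\ref{thm:main1}. In \S\ref{section:dual} we study the invariant forms of an
arithmetic reflection group, realize this group as the monodromy group of a
family over an orbifold surface, and prove Theorem \ref{thm:main2}.

\paragraph{Notation and conventions.}
We work over $\C$. Fundamental groups, and cohomology groups with locally
constant coefficients, refer to the classical topology. The Picard number of
$X$ is $\rho(X)$. For a morphism $X\to B$, we write $X_b$ for the fiber over
$b\in B$. If a finite group $G$ acts on $X$, then $D^b_G(X)$ is the bounded
derived category of $G$-equivariant coherent sheaves. We put
$V_k:=H^0(\PP^1,\mc O(k))$.

%=======================================================================
\section{Families of curves of genus $2$}\label{section:genus2}
%=======================================================================

\subsection{A Lefschetz theorem}

Both constructions rely on the following result of Goresky and MacPherson.
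The morphism in it need not be proper.

\begin{thm}[Part II, \S1.1 in \cite{GM88}]\label{thm:GM}
Let $P$ be a smooth connected variety of dimension $r$, and
$\sigma\colon P\to\PP^m$ a morphism. Let $\phi(k)$ be the dimension of the
set of points of $\PP^m$ whose fiber has dimension $k$, with
$\phi(k)=-\infty$ if this set is empty. For a general linear subspace
$H\subset\PP^m$ of codimension $c$, put
$$
\hat r:=r-1-\max_k\bigl(2k+\phi(k)-r+\min\{\phi(k),c-1\}\bigr).
$$
Then $\pi_i(\sigma^{-1}(H))\to\pi_i(P)$ is bijective for $i<\hat r$ and
surjective for $i=\hat r$.
\end{thm}

In particular, the inclusion induces isomorphisms on integral homology and
cohomology in degrees less than $\hat r$.

%=======================================================================
\subsection{Compactified Jacobians}\label{subsec:Jac}

Throughout this section, $(B,L)$ is one of the pairs
$$
(\PP^2,\mc O(1)),\qquad (\PP^1\times\PP^1,\mc O(1,1)).
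$$
Put $\Sigma:=B\times\PP^1$ and $\mc L:=L\boxtimes\mc O(3)$. Let $S$ be the
total space of $\mc L$, and $y$ the tautological section on $S$. For a
general element
$$
f\in H^0(\Sigma,\mc L^2)=H^0(B,L^2)\otimes V_6,
$$
define $C\subset S$ by the equation $y^2=f$.

The squares of cubic forms, including $0$, make up a closed cone of
codimension $3$ in $V_6$. Since $\dim B=2$, no sextic $f_b$ $(b\in B)$ is a
square. Hence $C\to B$ is a flat projective family of \emph{integral} curves
of arithmetic genus $2$ with planar singularities. Its dualizing sheaf
$\omega_{C/B}$ is the pull-back of $L\boxtimes\mc O(1)$, and the direct image
of $\omega_{C/B}$ on $B$ is $V_1\otimes L$.

Let $q_d\colon J^d\to B$ be the relative moduli space of torsion-free sheaves
$F$ of rank $1$ and degree $d$ on the fibers, so that $\chi(F)=d-1$. It is
projective and flat over $B$. Its fibers are integral surfaces, in which the
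line bundles form a dense open subset (\cite{AIK77}, \cite{AK80}). We define
$$
X:=J^0,\qquad Y:=J^1.
$$
The morphism $q_0$ has a section, given by the trivial bundle.

\begin{lem}\label{lem:smooth}
For $d=0,1$, the variety $J^d$ is a smooth projective $4$-fold with canonical
bundle $q_d^*(\omega_B\otimes L^2)$.
\end{lem}

\begin{proof}
Let $V^\circ\subset V_6$ be the open set of non-squares, and
$\mc J^d\to V^\circ$ the corresponding moduli space for the tautological
family of double covers of $\PP^1$. We first show that $\mc J^d$ is smooth.

Suppose that $F$ lies over $f_0\in V^\circ$ and $H^0(F)=H^1(F)=0$. Then its
direct image on $\PP^1$ is $\mc O(-1)^{\oplus2}$, on which $y$ acts by a
matrix in $\mathfrak{sl}_2\otimes V_3$ with determinant $-f_0$. Conversely
each such matrix defines such a sheaf, and this correspondence works in
families. So the open subset of $\mc J^1$ formed by the sheaves without
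cohomology is the base of a $\mathrm{PGL}_2$-torsor whose total space is open
in $\mathfrak{sl}_2\otimes V_3$. Hence it is smooth.

Any $F$ can be moved into this subset by twisting with a divisor supported at
smooth points. Indeed, we can first arrange that $H^0(F)=0$. Then, as long as
$H^1(F)\ne0$, twisting by a general point lowers $h^1$ by one and keeps
$h^0=0$. The divisor extends \'etale locally over $V^\circ$, so $\mc J^d$ is
smooth at $F$.

After trivializing $L$ on an open subset of $B$, the evaluation map
$(f,b)\mapsto f_b$ is smooth. Therefore the family of the varieties $J^d$, as
$f$ varies, has a smooth total space, and its general member is smooth.

Finally, the locus of line bundles in $J^d$ is a torsor under $\Pic^0_{C/B}$.
Its relative cotangent bundle is therefore the pull-back of $V_1\otimes L$.
Its complement has codimension at least $2$, and the formula for the
canonical bundle follows.
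\end{proof}

%=======================================================================
\subsection{The Fourier--Mukai transform}\label{subsec:FM}

For a flat family $\mc F$ of sheaves on curves, we write $\lambda(\mc F)$ for
the determinant of cohomology. We use Arinkin's theorem in its version for
families.

\begin{thm}[Theorems A and C in \cite{Ar13}]\label{thm:Arinkin}
Consider a flat projective family of integral curves with planar
singularities over a smooth variety $T$, with a section contained in the
smooth locus of the fibers. Let $J\to T$ be its compactified Jacobian of
degree $0$. Let $\mc F_1,\mc F_2$ be the two universal sheaves over
$J\times_TJ$, trivialized along the section, and let $j$ be the inclusion of
the open subset of $J\times_TJ$ where at least one of them is a line bundle.
Then
$$
\mc P:=j_*\bigl(\lambda(\mc F_1\otimes\mc F_2)\otimes\lambda(\mc O)\otimes
\lambda(\mc F_1)^{-1}\otimes\lambda(\mc F_2)^{-1}\bigr)
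$$
is a coherent sheaf, flat over both factors. For every $t\in T$, its
restriction to $J_t\times J_t$ is the kernel of an autoequivalence of
$D^b(J_t)$.
\end{thm}

The next lemma follows the idea of \cite{ADM16} (see also \cite{AAFH21}).

\begin{lem}\label{lem:FM}
$X$ and $Y$ are derived equivalent.
\end{lem}

\begin{proof}
A scalar $t$ acts on $\lambda(F)$ by $t^{\chi(F)}$, and $\chi(F)=0$ for
$F\in Y$. So $\lambda(F)$ descends to a line bundle $\mc D$ on $Y$, whether
or not there is a universal sheaf. Let $j\colon W\hookrightarrow X\times_BY$
be the open set of pairs $(M,F)$ such that $M$ or $F$ is a line bundle. Let
$\mu\colon W\to Y$ be the morphism $(M,F)\mapsto M\otimes F$, and put
$$
\mc Q:=j_*\mu^*\mc D.
$$

After an \'etale base change on $B$, choose a section $s$ of $C\to B$ in the
smooth locus of the fibers, and identify $X$ with $Y$ by $F\mapsto F(s)$.
Then $\mu^*\mc D$ becomes $\lambda(\mc F_1\otimes\mc F_2(s))$. Since both
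$\mc F_i$ are trivialized along $s$, it agrees with
$\lambda(\mc F_1\otimes\mc F_2)$ up to a line bundle from the base. Thus,
\'etale locally over $B$, the sheaves $\mc Q$ and $\mc P$ differ by line
bundles pulled back from the two factors. By Theorem \ref{thm:Arinkin},
$\mc Q$ is coherent and flat over $X$, and it induces an equivalence
$D^b(X_b)\to D^b(Y_b)$ for each $b\in B$. This equivalence sends $\mc O_x$ to
the sheaf $\mc Q_x:=\mc Q|_{\{x\}\times Y_b}$.

Now regard $\mc Q$ as a sheaf on $X\times Y$. By \cite[Theorem 1.1]{Br99}, it
defines an equivalence provided that $\Hom_Y(\mc Q_x,\mc Q_x)=\C$ and
$\mc Q_x\otimes\omega_Y\cong\mc Q_x$ for all $x$, and
$\Ext_Y^*(\mc Q_x,\mc Q_{x'})=0$ for $x\ne x'$.

The first condition follows from the equivalence on the fibers, and the
second from Lemma \ref{lem:smooth}. The third is clear if $x$ and $x'$ lie in
different fibers. If both lie over $b$, it follows from the spectral sequence
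$$
\Ext^i_{Y_b}(\mc Q_x,\mc Q_{x'})\otimes\textstyle\bigwedge^kT_bB
\ \Longrightarrow\ \Ext_Y^{i+k}(\mc Q_x,\mc Q_{x'}),
$$
whose initial terms vanish.
\end{proof}

%=======================================================================
\subsection{The relative Hilbert scheme}\label{subsec:Hilb}

We study $X$ through the relative Hilbert schemes of two points
$$
Z:=\Hilb^2(C/B)\ \subset\ U:=\Hilb^2(S/B).
$$
The variety $U$ is smooth of dimension $6$, and it is a fiber bundle over
$B$. Let $\eta\in H^2(U,\Z)$ be the pull-back of the hyperplane class under
$U\to\Sym^2\PP^1=\PP^2$. Let $-\delta$ be the first Chern class of the
tautological bundle with fiber $H^0(\mc O_\xi)$ at $\xi\in U$.

\begin{lem}\label{lem:U}
The integral cohomology of $U$ is free and concentrated in even degrees, and
$H^2(U,\Z)=H^2(B,\Z)\oplus\Z\eta\oplus\Z\delta$.
\end{lem}

\begin{proof}
The surface $S_b$ is the total space of $\mc O_{\PP^1}(3)$, and
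$U_b=\Hilb^2(S_b)$. Let $\C^*$ act on $S_b$ by scaling the fibers. Every
point of $U_b$ has a limit as $t\to0$, because the Hilbert--Chow morphism is
proper. The fixed locus in $U_b$ is smooth and projective. By the
Bia\l ynicki-Birula decomposition, $U_b$ has a filtration whose strata are
affine space bundles over the fixed components.

The $2$-dimensional torus of the toric surface $S_b$ has finitely many fixed
points on $U_b$, so each of these components has a cell decomposition. It
follows that the Borel--Moore homology of $U_b$ is free and even. By
Poincar\'e duality, so is its cohomology.

We have $b_2(U_b)=b_2(\Sym^2S_b)+1=2$. On the line of subschemes supported at
a fixed point, $(\eta,\delta)$ has degrees $(0,-1)$. On the curve formed by a
point moving in the zero section and a fixed point outside it, the degrees
are $(1,0)$. Hence $\eta,\delta$ form a basis of $H^2(U_b,\Z)$. The Leray
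spectral sequence of $U\to B$ degenerates by parity, and gives the result.
\end{proof}

\begin{lem}\label{lem:Z}
$Z$ is a smooth connected projective $4$-fold with $H_1(Z,\Z)=0$. The group
$H_2(Z,\Z)$ is free, and the restriction $H^2(U,\Z)\to H^2(Z,\Z)$ is
bijective.
\end{lem}

\begin{proof}
\emph{Step 1.}
The section $y$ and the sections of $\mc L$ embed $S$ in a projective space
$\Pi$. The image is the complement of the vertex in the cone
$\widehat\Sigma$ over the Segre--Veronese variety $\Sigma$, and this cone is
cut out by quadrics. The quadratic forms on $\Pi$ restrict to the space
$$
\C y^2\oplus yH^0(\Sigma,\mc L)\oplus H^0(\Sigma,\mc L^2).
$$
Completing the square is an automorphism of $S$ over $B$, so we may regard
$C$ as a general quadric section of $S$.

Let $\mc E$ be the globally generated bundle of rank $2$ on $U$ with fiber
$H^0(\mc O_\xi(2))$ at $\xi$. Then $Z$ is the zero scheme of the section of
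$\mc E$ defined by a general quadric. Hence it is smooth of codimension $2$.

Let $\nu\colon\Pi\to\PP^m$ be the second Veronese embedding, and put
$$
P:=\{(\xi,z)\in U\times\PP^m\mid z\text{ lies on the line spanned by }
\nu(\xi)\}.
$$
This is a $\PP^1$-bundle over $U$, of dimension $7$. Let
$\sigma\colon P\to\PP^m$ be the projection, and $H$ the hyperplane
corresponding to $C$. Then $P_H:=\sigma^{-1}(H)$ is the blow-up of $U$ along
$Z$, with exceptional divisor $P|_Z$.

\emph{Step 2.}
We bound the fibers of $\sigma$. A point $z$ in its image is a symmetric
tensor of rank $1$ or $2$.

If the rank is $1$, then $z=\nu(u)$ for some $u\in S$, say $u\in S_b$. The
fiber consists of the subschemes $\xi\subset S_b$ containing $u$, and has
dimension $2$. Such points $z$ form a set of dimension $4$.

If the rank is $2$, then $z$ determines a line $\ell\subset\Pi$. The
subschemes $\xi\subset\Pi$ of length $2$ such that $z$ lies in the span of
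$\nu(\xi)$ form a base point free pencil on $\ell$. So the fiber has
dimension at most $1$.

Suppose that this fiber contains two points $\xi,\xi'$. Then $\ell$ meets
$\widehat\Sigma$ in a scheme of length at least $4$, so
$\ell\subset\widehat\Sigma$. If $\ell$ missed the vertex, it would project
isomorphically to a line in $\Sigma$. Such a line lies in some
$B\times\{x\}$, so $\ell$ would embed in $B$. This is impossible, since $\xi$
is a subscheme of one fiber $S_b$. Hence $\ell$ is a ruling of the cone.
These points $z$ form a set of dimension at most $3+2=5$.

\emph{Step 3.}
We have shown that $\phi(0)\le7$, $\phi(1)\le5$ and $\phi(2)=4$, and that
there are no larger fibers. Theorem \ref{thm:GM} applies with $r=7$, $c=1$
and $\hat r=5$. So $P_H$ and $P$ have the same integral homology and
cohomology in degrees $i\le4$. By the formulas for a blow-up and for a
projective bundle,
$$
H_i(U)\oplus H_{i-2}(Z)\cong H_i(U)\oplus H_{i-2}(U)\qquad(i\le4).
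$$
With Lemma \ref{lem:U}, this gives the connectedness of $Z$ and the
assertions on its homology.

Integration along the $\PP^1$-fibers of $P\to U$ and $P|_Z\to Z$ identifies
$H^4(P)/H^4(U)$ with $H^2(U)$, and $H^4(P_H)/H^4(U)$ with $H^2(Z)$. The
induced map $H^2(U)\to H^2(Z)$ is the restriction, which is therefore
bijective.
\end{proof}

For a smooth fiber $C_b$, we denote by $\theta$ the class of the principal
polarization of $X_b$.

\begin{lem}\label{lem:X}
The $4$-fold $X$ has the following properties.
\begin{enumerate}
\item
$H_1(X,\Z)=0$, $\rho(X)=b_2(X)=b_2(B)+1$ and $\Br(X)=0$.
\item
No class in $H^2(X,\Z)$ restricts to $\theta$ on a smooth fiber $X_b$.
\end{enumerate}
\end{lem}

\begin{proof}
The Abel map $Z\to X$, $\xi\mapsto\mc I_\xi\otimes\omega_{C_b}$, is a
birational morphism. On $Z_b=\Sym^2C_b$ it contracts the canonical pencil
$E\cong\PP^1$. By Lemma \ref{lem:Z} and birational invariance, we have
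$H_1(X,\Z)=0$ and
$$
\AM(X)\cong\AM(Z)\cong H_2(Z,\Z)_{\tors}=0.
$$
Moreover
$$
b_2(B)+1\le\rho(X)\le b_2(X)\le b_2(Z)-1=b_2(B)+1.
$$
Now (i) follows from (\ref{eq:Br}).

For (ii), fix $x\in C_b$ and let $E':=x+C_b\subset\Sym^2C_b$. The image of
$E$ in $\Sym^2\PP^1$ is the diagonal conic, and $E'$ is a double cover of a
line. The tautological bundle has determinant $\mc O(-3)$ on $E$ and
$\mc O(-x)$ on $E'$. Thus
$$
\eta\cdot E=2,\quad\delta\cdot E=3,\qquad
\eta\cdot E'=2,\quad\delta\cdot E'=1.
$$
Take a class in $H^2(X,\Z)$. By Lemmas \ref{lem:U} and \ref{lem:Z}, its
pull-back to $Z_b$ is $u\eta+v\delta$ with $u,v\in\Z$. Its degree on $E$ is
zero, so $(u,v)=(3k,-2k)$ for some $k\in\Z$. Its degree on $E'$ is then $4k$.
But the pull-back of $\theta$ has degree $\theta^2=2$ on $E'$.
\end{proof}

%=======================================================================
\subsection{Proof of Theorem \ref{thm:main1}}\label{subsec:main1}

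\begin{lem}\label{lem:BrY}
$\Br(Y)$ contains an element of order $2$.
\end{lem}

\begin{proof}
Let $\alpha\in\Br(Y)$ be the obstruction to the existence of a universal
sheaf on $Y\times_BC$. For $F\in Y_b$, we have
$H^1(F\otimes\omega_{C_b})=\Hom(F,\mc O_{C_b})^*=0$. So the spaces
$H^0(F\otimes\omega_{C_b})$ form an $\alpha$-twisted vector bundle of rank
$2$, and hence $2\alpha=0$.

Suppose that $\alpha=0$. Put $K=\C(B)$, and consider the generic fibers
$C_K$, $X_K$ and $Y_K$. Since $Y_K$ is a torsor under $X_K$, we can identify
$\NS(Y_{\ol K})$ with $\NS(X_{\ol K})$ as Galois modules. Every invariant
class has a non-zero multiple coming from $\Pic(X)$. So the invariant
subgroup has rank $1$ by Lemma \ref{lem:X}(i). It equals $\Z\theta$, because
$\theta$ is primitive.

The universal line bundle $\mc F$ on $Y_K\times C_K$ defines a $K$-morphism
$$
C_K\to\Pic_{Y_K/K},\qquad x\mapsto\mc F|_{Y_K\times\{x\}}.
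$$
Its image lies in the component $\Pic^{k\theta}_{Y_K/K}$ for some $k\in\Z$.
As $Y_K=\Pic^1_{C_K/K}$ is the Albanese torsor of $C_K$, this morphism
extends to a $K$-morphism
$$
Y_K\to\Pic^{k\theta}_{Y_K/K}.
$$
Over $\ol K$ it is a translate of the autoduality isomorphism of the
Jacobian, so it is an isomorphism.

The Abel map embeds $C_K$ as a divisor $\Theta\subset Y_K$, defined over $K$
and of class $\theta$. Thus the target has the $K$-point $\mc O(k\Theta)$,
and so $Y_K$ has a $K$-point. Translating $\Theta$ by this point gives a
divisor of class $\theta$ on $X_K$. Its closure in $X$ contradicts Lemma
\ref{lem:X}(ii).
\end{proof}

\begin{lem}\label{lem:pi1}
$X$ and $Y$ are simply connected, and $h^{k,0}(X)=h^{k,0}(Y)$ for all $k$.
\end{lem}

\begin{proof}
All fibers of $q_d$ are integral and $B$ is simply connected. So the
fundamental group of a general fiber surjects onto $\pi_1(J^d)$
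(\cite[Lemma 1.5]{No83}), and $\pi_1(J^d)$ is abelian. By Lemma
\ref{lem:X}(i), $X$ is simply connected.

Locally over $B$, tensoring with a line bundle of degree $1$ identifies $X$
with $Y$. Two such identifications differ by a section of $\Pic^0_{C/B}$.
This group scheme has connected fibers, so it acts trivially on the
cohomology of each $X_b$. Hence
$R^1q_{0*}(\Z/m\Z)\cong R^1q_{1*}(\Z/m\Z)$ for every $m\ge1$. Since $q_0$ has
a section, the Leray spectral sequences give
$$
H^1(Y,\Z/m\Z)\hookrightarrow H^0(B,R^1q_{0*}(\Z/m\Z))=H^1(X,\Z/m\Z)=0.
$$
Thus $Y$ is simply connected.

Let $X^\circ$ and $Y^\circ$ be the unions of the fibers over the points $b$
such that $C_b$ is smooth. The morphism $Y^\circ\to X^\circ$,
$F\mapsto F^2\otimes\omega_{C_b}^{-1}$, induces isomorphisms on the rational
cohomology of the fibers. It therefore induces isomorphisms of mixed Hodge
structures $H^k(X^\circ,\Q)\cong H^k(Y^\circ,\Q)$. The $(k,0)$-part of the
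weight $k$ subspace is the space of holomorphic $k$-forms on any smooth
compactification. This proves the last assertion.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main1}.}
By Lemmas \ref{lem:FM}, \ref{lem:X} and \ref{lem:BrY}, the $4$-folds $X$ and
$Y$ are derived equivalent, $\Br(X)=0$, and $\Br(Y)$ has an element of order
$2$. By Lemmas \ref{lem:X} and \ref{lem:pi1}, both are simply connected and
have $h^{2,0}=0$. In particular $\Br(Y)=\AM(Y)$.

If $B=\PP^1\times\PP^1$, then both canonical bundles are trivial by Lemma
\ref{lem:smooth}, and $h^3(\mc O)=h^1(\mc O)=0$ by Serre duality. This gives
(ii).

Suppose that $B=\PP^2$. The fiber of $Z\to\Sym^2\PP^1$ over a general point
$x_1+x_2$ is the surface
$$
y_1^2=f(b,x_1),\qquad y_2^2=f(b,x_2)
$$
in $\PP^4$ with coordinates $(b_0:b_1:b_2:y_1:y_2)$. It is a smooth del Pezzo
surface of degree $4$. A variety fibered over a rationally connected base
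with rationally connected general fiber is rationally connected
(\cite{GHS03}). Hence $Z$ and $X$ are rationally connected.

By Lemma \ref{lem:pi1}, $Y$ has no non-zero holomorphic forms of positive
degree. Moreover $\omega_Y^{-1}=q_1^*\mc O(1)$ is nef. A simply connected
projective manifold with nef anticanonical bundle is the product of a
rationally connected manifold and a manifold with trivial canonical bundle
(\cite{CH19}). For $Y$, the second factor must be a point. This gives (i).
\qed

\begin{remark}\label{rem:dim3}
The dimension in Theorem \ref{thm:main1} cannot be lowered, by the argument
of \cite{Ad17}. A simply connected smooth projective variety of dimension at
most $2$ has $H^3=0$. For a simply connected smooth projective $3$-fold $X$,
we have $H^1(X,\Z)=H^5(X,\Z)=0$, and the Atiyah--Hirzebruch spectral sequence
gives $H^3(X,\Z)\cong K^1_{\mathrm{top}}(X)$. The latter group is preserved
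by Fourier--Mukai equivalences.
\end{remark}

%=======================================================================
\section{Dual abelian schemes over orbifold surfaces}\label{section:dual}
%=======================================================================

\subsection{A unitary reflection group}\label{subsec:group}

The notation of this section is independent of that of
\S\ref{section:genus2}. Let $n,p,a,b$ be as in Theorem \ref{thm:main2}, and
put $g:=a+b+2\ge4$. Choose $d\in\{3,4\}$ prime to $p$, and put
$$
\zeta:=e^{2\pi\sqrt{-1}/d},\qquad \mathfrak o:=\Z[\zeta],\qquad
R:=\Z_{(p)}.
$$
Note that $d$ and $\zeta-1$ are units in $\mathfrak o\otimes R$.

Let $V$ be the free $\mathfrak o$-module with basis $v_1,\ldots,v_g$,
equipped with the Hermitian form
$$
h(x,y)=\sum_i\epsilon_ix_i\ol{y}_i,\qquad
\epsilon_1=\epsilon_2=-1,\quad\epsilon_3=\cdots=\epsilon_g=1.
$$
We define integral alternating forms on $V$ by
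$$
\psi_i(x,y):=\epsilon_i\,
\frac{x_i\ol{y}_i-\ol{x}_iy_i}{\zeta-\ol\zeta},\qquad
\psi:=\sum_i\psi_i.
$$
The form $\psi$ is unimodular and invariant under the unitary group $U(V)$.

Let $\Gamma_0\subset U(V)$ be the subgroup of matrices which are diagonal
modulo $n$. Call $v\in V$ a \emph{root} if $h(v,v)=\pm1$ and $v$ is congruent
modulo $n$ to a multiple of some $v_i$. For a root $v$, let $r_v\in\Gamma_0$
be the complex reflection which multiplies $v$ by $\zeta$ and fixes
$v^\perp$. Let $\Gamma$ be the group generated by all the $r_v$. It contains
the scalar $\zeta=r_{v_1}\cdots r_{v_g}$.

The subgroup $\Gamma$ is normal in $\Gamma_0$, and it contains the
non-central element $r_{v_1}r_{v_2}^{-1}$ of $SU(g-2,2)$. This Lie group has
real rank $2$, so a normal subgroup of any of its lattices is central or of
finite index, by Margulis' theorem \cite[Chapter IV]{Ma91}. Therefore
$\Gamma$ has finite index in $U(V)$, and it is finitely generated. We fix a
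finite generating set $\mc S$ of $\Gamma$ which consists of reflections $r_v$
and contains $r_{v_1},\ldots,r_{v_g}$.

For a non-empty proper subset $I\subset\{1,\ldots,g\}$, with complement
$I^c$, put
$$
M_I:=\bigoplus_im_i\mathfrak o\,v_i,\qquad
m_i:=\begin{cases}n&(i\in I),\\1&(i\notin I).\end{cases}
$$
This lattice is $\Gamma$-stable, and $\psi/n$ is a $\Gamma$-invariant perfect
pairing between $M_I$ and $M_{I^c}$. We write $M_I^\vee:=\Hom_\Z(M_I,R)$.

\begin{lem}\label{lem:forms}
The torsion subgroup of $H^1(\Gamma,\bigwedge^2M_I^\vee)$ is isomorphic to
$(\Z/n\Z)^{|I^c|-1}$.
\end{lem}

\begin{proof}
By the sequence $0\to R\to\Q\to\Q/R\to0$, this torsion subgroup is the group
of $\Gamma$-invariant alternating forms on $M_I$ with values in $\Q/R$,
modulo those which come from invariant forms with values in $\Q$.

Let $\beta$ be an invariant form of either kind, extended to $M_I\otimes R$.
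Let $v$ be a root, let $x\in M_I\otimes R$ be a multiple of $v$, and let
$y\in M_I$ satisfy $h(y,v)=0$. Invariance under $r_v$ gives
$\beta((\zeta-1)x,y)=0$. Since $\zeta-1$ is a unit, we obtain
\begin{equation}\label{eq:orth}
\beta(x,y)=0.
\end{equation}
Applying this to the roots $v_i$, we see that
$\beta=\sum_i\beta_i\,(\psi_i/m_i^2)$, with $\beta_i$ in $\Q/R$ or in $\Q$
respectively.

Take $i\notin I$ and $j\ne i$. Each sign occurs at least twice among the
$\epsilon$'s, so we can choose $k\notin\{i,j\}$ with
$\epsilon_k=-\epsilon_j$. Put
$$
v:=v_i+n(v_j+v_k),\qquad y:=m_j(\epsilon_jv_j-n\epsilon_iv_i).
$$
Both vectors lie in $M_I$, the first is a root, and $h(y,v)=0$. Now
(\ref{eq:orth}) gives
$$
0=\beta(\zeta v,y)=-nm_j\beta_i+\frac{n}{m_j}\beta_j.
$$
Thus, for every $i\notin I$,
\begin{equation}\label{eq:relations}
\beta_j=n^2\beta_i\quad(j\in I),\qquad
n(\beta_j-\beta_i)=0\quad(j\notin I).
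\end{equation}

It follows that the invariant $\Q$-valued forms are the multiples of $\psi$.
Fix $i\notin I$. By (\ref{eq:relations}), an invariant $\Q/R$-valued form can
be written uniquely as
$$
\beta=t\psi+\sum_{j\notin I,\ j\ne i}c_j\psi_j,
\qquad t\in\Q/R,\quad c_j\in\tfrac1nR/R.
$$
Conversely, all these forms are invariant. Indeed an element of $\Gamma_0$ is
diagonal and unitary modulo $n$, so it preserves each $\psi_j$ modulo $n$.
\end{proof}

%=======================================================================
\subsection{Construction of the base}\label{subsec:base}

Let $\DD$ be the Hermitian symmetric domain of negative definite $2$-planes
in $V_\R=\C^g$. A point $\tau\in\DD$ defines a complex structure $J_\tau$ on
$V_\R$, equal to $-\sqrt{-1}$ on $\tau$ and to $\sqrt{-1}$ on $\tau^\perp$.
The tori $(V_\R,J_\tau)/M_I$ form a $\Gamma$-equivariant holomorphic family
of abelian varieties over $\DD$, polarized by $\psi$ up to sign. The pairing
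$\psi/n$ shows that the families for $I$ and $I^c$ are equivariantly dual to
each other.

For each $s=r_v\in\mc S$, choose a fixed point $\tau_s\in\DD$. The group
$\langle s\rangle$ acts on $(V_\R,J_{\tau_s})$ as
$\diag(\chi_s,1,\ldots,1)$, where $\chi_s$ is a faithful character.

Fix a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index,
and put $G:=\Gamma/\Gamma'$. The following construction is a variant of that
of Godeaux and Serre \cite{Se58}, in which we keep some prescribed
stabilizers.

\begin{lem}\label{lem:base}
There are a smooth connected projective surface $B$ with a generically free
$G$-action, and an equivariant morphism $B\to\DD/\Gamma'$, such that
$\wt B:=B\times_{\DD/\Gamma'}\DD$ has the following properties.
\begin{enumerate}
\item
$\wt B$ is connected and simply connected.
\item
Every $s\in\mc S$ has a fixed point in $\wt B$.
\item
A point of $\wt B$ with non-trivial stabilizer in $\Gamma$ is
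$\Gamma$-equivalent to a point over some $\tau_s$, whose stabilizer is
$\langle s\rangle$ and acts on the tangent space as $\diag(\chi_s^{-1},1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ act on $P:=(\PP^3)^G$ by permuting the factors. The action is free
outside a closed subset of codimension at least $3$. Put
$N_0:=(\DD/\Gamma')\times P$, and let $\ol N_0$ be the product of $P$ and the
Baily--Borel compactification of $\DD/\Gamma'$ (\cite{BB66}). It is a
projective $G$-variety, and its boundary has codimension
$2(g-2)-(g-3)=g-1\ge3$.

For each $s\in\mc S$, choose a point $x_s\in N_0$ over the image of $\tau_s$,
such that its component in $P$ has stabilizer exactly $\langle s\rangle$. We
choose these points in distinct $G$-orbits. Take local coordinates $z_j$ at
$x_s$ in which $\langle s\rangle$ acts diagonally, by the characters
$\chi_s^{-w_j}$ with $1\le w_j\le d$. The tangent space of $P$ is a sum of at
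least three copies of the regular representation of $\langle s\rangle$. So
$w_j=1$ for at least three indices $j$.

Perform the weighted blow-up with weights $(w_j)$ at each $x_s$, and the
corresponding blow-ups at the $G$-translates of these points. We obtain a
projective $G$-variety $\ol N\to\ol N_0$. If $w_j=1$, the $j$-th chart is
smooth, with coordinates $z_j$ and $z_k/z_j^{w_k}$ $(k\ne j)$. The group
$\langle s\rangle$ acts on it as $\diag(\chi_s^{-1},1,\ldots,1)$.

Let $N\subset\ol N$ be the union of the free locus of $N_0$ and the parts of
the exceptional divisors which lie in these charts. It is smooth, open and
$G$-stable, and its complement has codimension at least $3$. The fundamental
group of the free locus of $N_0$ surjects onto $\pi_1(N)$, and maps
isomorphically to $\pi_1(N_0)=\Gamma'$. Since $N$ maps to $N_0$, we get
$\pi_1(N)=\Gamma'$.

Embed $\ol N/G$ in a projective space, and let $B\subset\ol N$ be the inverse
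image of a general linear subspace of codimension $\dim N-2$. Then
$B\subset N$. The surface $B$ is smooth and $G$-stable, and it meets every
exceptional divisor transversally in a non-empty curve. This gives (ii) and
(iii). The morphism from $N$ to the projective space has finite fibers, so
Theorem \ref{thm:GM} applies with $\hat r=2$. Hence $B$ is connected and
$\pi_1(B)=\Gamma'$, which gives (i).
\end{proof}

%=======================================================================
\subsection{Proof of Theorem \ref{thm:main2}}\label{subsec:main2}

Pulling back the polarized family of \S\ref{subsec:base}, we obtain a
$G$-equivariant projective abelian scheme
$$
\mc A_I:=(\wt B\times V_\R)/(M_I\rtimes\Gamma')\longrightarrow B.
$$
It is a smooth projective variety of dimension $g+2$. By Lemma
\ref{lem:base}(iii), each stabilizer for the action of $G$ on $\mc A_I$ is
cyclic of order dividing $d$. It acts on the tangent space as
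$\diag(\chi,\chi^{-1},1,\ldots,1)$, where $\chi$ is faithful. Here the first
direction is tangent to the fiber over $B$, and the second comes from the
base.

So $\mc A_I/G$ has transversal singularities of type $A$ along a smooth locus
of codimension $2$. Let
$$
\varpi\colon X_I\to\mc A_I/G
$$
be the resolution which is minimal on the transversal slices. It is the main
component of the $G$-Hilbert scheme of $\mc A_I$, as one sees in the local
models.

\begin{lem}\label{lem:dualFM}
$X_I$ is simply connected, and it is derived equivalent to $X_{I^c}$.
\end{lem}

\begin{proof}
The variety $\mc A_I/G$ is the quotient of the simply connected manifold
$\wt B\times V_\R$ by the properly discontinuous action of
$M_I\rtimes\Gamma$. By Armstrong's theorem \cite{Arm68}, its fundamental
group is the quotient of $M_I\rtimes\Gamma$ by the subgroup generated by the
elements with fixed points.

By Lemma \ref{lem:base}(ii), these elements include $(0,s)$ for $s\in\mc S$,
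and $(x,r_{v_i})$ for $x\in m_i\mathfrak o\,v_i$. They generate the whole
group. The resolution $\varpi$ replaces points by chains of rational curves,
and does not change the fundamental group. Hence $\pi_1(X_I)=1$.

The normalized Poincar\'e bundle on $\mc A_I\times_B\mc A_{I^c}$ defines an
equivalence $D^b(\mc A_I)\cong D^b(\mc A_{I^c})$ (\cite{Mu87}). It has a
canonical $G$-linearization, so it also gives
$D^b_G(\mc A_I)\cong D^b_G(\mc A_{I^c})$ (\cite{Pl07}).

The stabilizers act with determinant $1$, and the fiber product of $X_I$ with
itself over $\mc A_I/G$ has dimension $g+2$. So the derived McKay
correspondence \cite[Theorem 1.1]{BKR01}, which requires this dimension to be
at most $g+3$, gives $D^b(X_I)\cong D^b_G(\mc A_I)$. The same holds for
$I^c$.
\end{proof}

\begin{lem}\label{lem:torsion}
The torsion subgroup of $H^3(X_I,R)$ is isomorphic to $(\Z/n\Z)^{|I^c|-1}$.
\end{lem}

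\begin{proof}
\emph{Step 1.}
Since $d$ is invertible in $R$, the quotient $\mc A_I/G$ is an $R$-homology
manifold. So $\varpi^*$ is injective on cohomology with coefficients in $R$,
by Poincar\'e duality. We have $R^1\varpi_*R=0$.

The sheaf $R^2\varpi_*R$ is constant and free on each component of the
singular locus. Indeed, the two ends of an exceptional chain correspond to
the fiber and base directions, so the monodromy cannot exchange them. Thus
$H^1(R^2\varpi_*R)$ is torsion-free. The exact sequence
$$
0\to H^3(\mc A_I/G,R)\to H^3(X_I,R)\to H^1(R^2\varpi_*R)
$$
shows that its first two groups have the same torsion. Because $d$ is
invertible, the first one is the equivariant cohomology group
$H^3_G(\mc A_I,R)$.

\emph{Step 2.}
The Borel construction $\mc B:=(B\times EG)/G$ has fundamental group
$\Gamma$. The space $(\mc A_I\times EG)/G$ is a torus bundle over $\mc B$
with a section. Put $\Lambda_j:=\bigwedge^jM_I^\vee$, and consider the
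spectral sequence
$$
E_2^{i,j}=H^i(\mc B,\Lambda_j)\ \Longrightarrow\ H_G^{i+j}(\mc A_I,R).
$$
For $i\le1$, the cohomology of a local system on $\mc B$ is the group
cohomology of $\Gamma$. All differentials into the row $j=0$ vanish, because
of the section. We examine the terms of total degree $3$.

The surface $B/G$ is smooth by Lemma \ref{lem:base}(iii), and simply
connected by Lemma \ref{lem:base}(ii) and Armstrong's theorem. Hence
$E_2^{3,0}=H^3(B/G,R)=0$.

The central element $\zeta\in\Gamma$ acts trivially on group cohomology,
while $\zeta-1$ is invertible on $\Lambda_1$. Therefore
$H^1(\Gamma,\Lambda_1\otimes\Q/R)=0$. This group surjects onto the torsion of
$E_2^{2,1}$, so $E_2^{2,1}$ is torsion-free. Clearly
$E_2^{0,3}\subset\Lambda_3$ is torsion-free too.

Fiberwise multiplication by $\zeta$ is an automorphism of order $d$ of the
torus bundle. It splits the spectral sequence and its limit into the
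invariant part and its complement. The row $j=1$ lies in the complement. The
groups $E_2^{i,j}$ with $i\le1$ lie in the invariant part, since $\zeta$ is
central in $\Gamma$. In particular, $E_2^{2,1}$ and $E_2^{1,2}$ survive
unchanged to the limit.

So the complement in $H^3_G(\mc A_I,R)$ is the torsion-free group
$E_2^{2,1}$. The invariant part contains $E_2^{1,2}=H^1(\Gamma,\Lambda_2)$
with torsion-free quotient. We conclude by Lemma \ref{lem:forms}.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main2}.}
Choose $I$ with $|I|=b+1$, so that $|I^c|=a+1$. Put $X:=X_I$ and
$Y:=X_{I^c}$. They have dimension $g+2=a+b+4$. By Lemmas \ref{lem:dualFM} and
\ref{lem:torsion}, they are simply connected, derived equivalent and satisfy
(i).

Since $nM_I\subset M_{I^c}$ and $nM_{I^c}\subset M_I$, multiplication by $n$
induces dominant rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow X$
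whose degrees are powers of $p$. After resolving the indeterminacy, pull-back
followed by push-forward is multiplication by the degree. Hence each map
induces an injection on the prime-to-$p$ part of $\AM$, and on the quotient
of $H^2(-,\Q)$ by the divisor classes. Both of these are birational
invariants, so (ii) follows.

Taking $(a,b)=(1,2)$ and using (\ref{eq:Br}), we obtain the last assertion
for $A=\Z/n\Z$. Products of derived equivalent varieties are derived
equivalent. By the K\"unneth formula, $\AM$ and $b_2-\rho$ are additive for
products of simply connected varieties. The general case follows by writing
$A$ as a sum of cyclic groups of prime power order.
\qed

%=======================================================================
\end{document}
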